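# The sharp constant for covering three-dimensional ℓ_p balls by eight homothets, and a conjecture of Zong

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a convex body $K$, let $\gamma_m(K)$ be the least $\lambda$ such that $m$ translates of $\lambda K$ cover $K$. Let $\Gamma(n,m)$ be the maximum of $\gamma_m(K)$ over all $n$-dimensional convex bodies. Hadwiger's covering inequality is equivalent to $\Gamma(n,2^n)<1$. Write $K_p$ for the unit ball of $\ell_p^3$.

**Previous results.** Zong [9, Theorem 2] proved that
$$\gamma_8(K_p)\le\sqrt{2/3}=0.8164\ldots\qquad(1\le p\le\infty).$$
I know of no better bound valid for all $p$. One has $\gamma_8(K_1)=2/3$ and $\gamma_8(K_\infty)=1/2$. For $p=2$, Schütte [6] covered the sphere by eight caps of angular radius $48.1395\ldots^\circ$, and Wimmer [7] proved this covering optimal. Chen, He and Wu [2] bounded the covering functionals of $\ell_p$ balls uniformly in the dimension. Their explicit estimates give $\gamma_8(K_p)\le\min\{(5/6)^{1/p},3^{1/p}/2\}$, which does not lower Zong's uniform constant.

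Zong also conjectured that $\Gamma(n,2^n)\to1$ ([9, Remark 10]; see also [8]). Simplices and $\ell_p$ balls have been ruled out as examples [2, 8]. Recent work on general bodies gives upper bounds. Aiger, Har-Peled and Žužić [1] proved Hadwiger's inequality for $n=3$, and Gorodzha [4] proved that $2^{n+O(\log n)}$ smaller homothets always suffice.

**New results.** Put
$$\Phi(\tau,v)=\tau^2(\tau^2+2\tau v-1)-(1+v^2)(2+4v^2-\tau^2)^2 .$$
Let $\tau_*$ be the unique number in $[1,1.12]$ with $\max_{v\ge0}\Phi(\tau_*,v)=0$ (see Section 4). Then $r=\arctan\tau_*$ is Schütte's radius. Set
$$\lambda_*=\sin r=0.74477\ldots .$$

**Theorem A.** *For every $p\in[1,\infty]$ we have $\gamma_8(K_p)\le\lambda_*$, and the inequality is strict for $p\ne2$. Consequently*
$$\max_{1\le p\le\infty}\gamma_8(K_p)=\gamma_8(K_2)=0.74477\ldots,$$
*and the Euclidean ball is the only maximizer.*

This replaces Zong's constant by the best possible one. Wimmer's theorem is used only for the lower bound at $p=2$. The numerical part of the proof can be checked with a pocket calculator.

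**Theorem B.** *Zong's conjecture is true. More precisely:*

1. *$\Gamma(n,2^n)\ge1-\sqrt{8/(n+1)}$ for every $n$.*
2. *$\Gamma(n,m)\ge1-4\sqrt{j/n}$ whenever $j\in\{1,\dots,n\}$ and $m\le(3/2)^j2^n$.*
3. *For positive integers $m_n$, we have $\Gamma(n,m_n)\to1$ if and only if $\limsup m_n^{1/n}\le2$.*

The examples in Theorem B are centrally symmetric polytopes. The "only if" part of (3) follows from [4]. Zong's bound $2/3$ for three-dimensional cones is not improved here, but Section 6 shows that it has no dimension-free analogue.

The proof of Theorem A deforms Schütte's covering in one orientation for $p<2$, and in another, rotated by $45^\circ$, for $p>2$. Section 2 reduces the covering property to conditions on two points of the sphere. Section 5 reduces an interval of exponents to its endpoints.

## 2. A covering criterion

Fix $1<p<\infty$ and $\lambda>0$. Write $S=\partial K_p$, $L_X=X+\lambda K_p$ and $\varphi(t)=\operatorname{sgn}(t)|t|^{p-1}$.

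For $c\ge0$, the function $\psi_c(t)=|t^{1/p}-c|^p$ has derivative $\varphi(1-ct^{-1/p})$. Hence, on $[0,1]$,
$$\psi_c\text{ is convex},\qquad \psi_c'\le\varphi(1-c)\le1. \tag{1}$$
This convexity is familiar from proofs of Hanner's inequality. We need a second estimate for coordinates that change sign.

**Lemma 1.** *Let $p\ge2$ and $\kappa=2^{2-p}/(p-1)$. For real $y_0,y_1,c$ and $t\in[0,1]$, put $y_t=(1-t)y_0+ty_1$ and*
$$\Delta_c=(1-t)|y_0-c|^p+t|y_1-c|^p-|y_t-c|^p\ge0 .$$

(a) *If $c\ge0$ and $y_0,y_1\le c/2$, then $\Delta_c\ge\Delta_0$.*

(b) *If $y_0y_1\le0$, then $\Delta_c\ge\kappa\Delta_0$ for every real $c$.*

*Proof.* We may assume $p>2$ and $\ell=|y_1-y_0|>0$. Let $Y$ have the triangular distribution on the interval between $y_0$ and $y_1$, with mode $y_t$. The integral formula for the error of linear interpolation gives
$$\Delta_c=\tfrac12p(p-1)\,t(1-t)\,\ell^2\;\mathbb E|Y-c|^{p-2}.$$
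In case (a), $|Y-c|\ge|Y|$, which proves the claim.

For (b), note that every subset of the interval of measure $x$ has probability at least $(x/\ell)^2$. The interval contains $0$, so
$$\mathbb P(|Y-c|>\rho)\ge(1-2\rho/\ell)_+^2,\qquad \mathbb P(|Y|>\rho)\le(1-\rho^2/\ell^2)_+ .$$
Integrating gives
$$\mathbb E|Y-c|^{p-2}\ge\frac{2(\ell/2)^{p-2}}{p(p-1)},\qquad \mathbb E|Y|^{p-2}\le\frac{2\ell^{p-2}}p .$$
The ratio of these bounds is $\kappa$. ∎

We use two choices of horizontal vectors.

- **Type I:** $u=(1,0,0)$ and $w=(0,1,0)$.
- **Type II:** $u=(1,1,0)$ and $w=(1,-1,0)$.

Let $G$ be the group of the eight linear maps that send $(u,w,e_3)$ to $(\pm u,\pm w,e_3)$ or to $(\pm w,\pm u,-e_3)$. In both types these maps are signed permutations of the coordinates, so they preserve $K_p$. Let $W$ be the convex cone spanned by $u,w,e_3$. Its images under $G$ cover $\mathbb R^3$.

A *configuration* consists of points
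$$A=au+he_3,\qquad B=bw+ke_3,\qquad C=bu-ke_3,$$
$$P=\xi w+\eta e_3,\qquad Q=(q_1,q_2,q_3)\in W,$$
where $a,h,b,k\in[0,1]$ and $\xi,\eta\ge0$. The set $GA\cup GB$ has at most eight points and contains $C$.

**Proposition 2.** *Suppose that $P,Q\in S$ and*
$$0,P,Q\in L_A\cap L_B,\qquad Q\in L_C. \tag{2}$$
*Suppose also that one of the following holds.*

(I) *The type is I, and $\mu=\|(q_2,q_3)\|_p$ satisfies $\|((\mu-b)_+,k)\|_p\le q_3-k$.*

(II) *The type is II, $p\ge2$, $0\le q_2\le a/2$, and both $(1-b)^{p-1}$ and $(1-h)^{p-1}$ are at most $\kappa$.*

*Then $\gamma_8(K_p)\le\lambda$.*

*Proof.* The balls $L_X$ with $X\in GA\cup GB$ all contain $0$, so it suffices that they cover $S$. By symmetry, it suffices to prove $S\cap W\subset L_A\cup L_B\cup L_C$.

The section of $S\cap W$ at height $z\in[0,1]$ is an arc, with a $w$-end and a $u$-end. In the counterclockwise tangent direction $(-\varphi(y),\varphi(x))$, the derivative of $|x-c_1|^p+|y-c_2|^p$ is
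$$p\big[\varphi(x(y-c_2))-\varphi(y(x-c_1))\big],$$
which has the sign of $c_1y-c_2x$. So, as a point moves from the $w$-end to the $u$-end, its distances to $A$ and $C$ do not increase, and its distance to $B$ does not decrease. (This is a case of the monotonicity lemma for normed planes [5].)

The arc is therefore covered if it contains a point of $L_B\cap(L_A\cup L_C)$, or if its $w$-end lies in $L_A$. By the intermediate value theorem, it is enough to prove the following.

- (i) Some path in $S\cap W\cap L_B\cap L_C$ joins height $0$ to $Q$.
- (ii) Some path in $S\cap W\cap L_A\cap L_B$ joins $Q$ to $P$.
- (iii) The arc of $S$ from $P$ to $e_3$, in the cone spanned by $w$ and $e_3$, lies in $L_A$.

*Type I.* For (ii), interpolate the $p$-th powers of the coordinates of $Q$ and $P$ linearly. This path lies in $S\cap W$. Since $A$ and $B$ have nonnegative coordinates, (1) shows that it lies in $L_A\cap L_B$.

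For (iii), a point $X=(0,y,z)$ of the arc satisfies $\|X-A\|_p^p=a^p+1-z^p+\psi_h(z^p)$. By (1), this is nonincreasing in $z$.

For (i), let $M=(q_1,\mu,0)\in S$. Since $\mu\ge q_2$, we have $|\mu-b|^p\le|q_2-b|^p+(\mu-b)_+^p$. Hence (I) gives $\|M-B\|_p\le\|Q-B\|_p\le\lambda$. By (1), all points $X=(q_1,y,z)\in S\cap W$ with $0\le z\le q_3$ lie in $L_B$. They also lie in $L_C$, because
$$\|X-C\|_p^p=|q_1-b|^p+1-q_1^p+(z+k)^p-z^p$$
is nondecreasing in $z$, and $Q\in L_C$.

*Type II.* Here $A=(a,a,h)$, $B=(b,-b,k)$, $C=(b,b,-k)$ and $P=(\xi,-\xi,\eta)$.

For (ii), use the notation of Lemma 1 with $y_0=q_2$ and $y_1=-\xi$. Define $x_t,z_t\ge0$ by
$$x_t^p=(1-t)q_1^p+t\xi^p+\Delta_0,\qquad z_t^p=(1-t)q_3^p+t\eta^p .$$
Then $X_t=(x_t,y_t,z_t)$ lies in $S$. It also lies in $W$, since $q_2\le q_1$ gives $|y_t|\le x_t$. Applying (1) to the first and third coordinates, we get
$$\|X_t-A\|_p^p\le\lambda^p+\Delta_0-\Delta_a,\qquad 
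\|X_t-B\|_p^p\le\lambda^p+(1-b)^{p-1}\Delta_0-\Delta_{-b}.$$
Both right sides are at most $\lambda^p$, by parts (a) and (b) of Lemma 1 respectively.

For (i), the map $(x,y,z)\mapsto(x,-y,-z)$ exchanges $B$ and $C$. So $Q'=(q_1,-q_2,-q_3)$ lies in $L_B\cap L_C$. Move from $Q'$ to $Q$ with $y$ and $z$ linear in $t$, and with $x^p=q_1^p+\Delta_0^y+\Delta_0^z$. The superscripts indicate the coordinate to which Lemma 1 is applied. This path lies in $S$. For either centre $(b,c_2,c_3)\in\{B,C\}$, the $p$-th power of the distance is at most
$$\lambda^p+(1-b)^{p-1}(\Delta_0^y+\Delta_0^z)-\Delta^y_{c_2}-\Delta^z_{c_3}\le\lambda^p .$$
The second half of this path starts at height $0$ and lies in $W$.

For (iii), the point $P'=(-\xi,\xi,\eta)$ lies in $L_A$ by symmetry. Move from $P$ to $P'$ with $x$ and $y$ linear in $t$, and with $z^p=\eta^p+\Delta_0^x+\Delta_0^y$. The same estimate, with $(1-h)^{p-1}\le\kappa$, keeps this path in $L_A$. Its first half is the required arc. ∎

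## 3. The ranges $p\le9/5$ and $p\ge3$

The cases $p=1$ and $p=\infty$ were recalled in the introduction.

**Lemma 3.** *For $1<p<\infty$ we have $\gamma_8(K_p)\le(2-2^{-p})^{-1/p}$.*

*Proof.* Let $\lambda=(2-2^{-p})^{-1/p}$, and define $q>0$ by $q^p=1-\lambda^p=(1-2^{-p})\lambda^p$. Take the type I configuration
$$A=(\tfrac q2,0,\tfrac{3\lambda}4),\quad B=(0,q,0),\quad C=(q,0,0),\quad P=(0,q,\lambda),\quad Q=(q,q,\tfrac\lambda2).$$
Then $P,Q\in S$, and $\|P-B\|_p=\|Q-B\|_p=\|Q-C\|_p=\lambda$. Also
$$\|P-A\|_p^p=\|Q-A\|_p^p=(1+2^{-p})q^p+4^{-p}\lambda^p=\lambda^p .$$
Next, $\|B\|_p\le\lambda$, and
$$\|A\|_p^p/\lambda^p=2^{-p}(1-2^{-p})+(3/4)^p\le\tfrac14+\tfrac34=1 .$$
Thus (2) holds. Condition (I) reads $\|(q,\lambda/2)\|_p-q\le\lambda/2$, which is the triangle inequality. ∎

The function $\ln(2-2^{-p})$ is concave and vanishes at $p=0$. So the bound in Lemma 3 increases with $p$. For $p\le9/5$ it is less than $0.742$.

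For $3\le p<\infty$, use Zong's centres $(\pm\frac13,\pm\frac13,\pm\frac13)$ with $\lambda=\frac13\|(2,1,1)\|_p$. The ball centred at $(\frac13,\frac13,\frac13)$ contains $0,e_1,e_2,e_3$. By (1), it contains the whole positive octant of $K_p$. Hence $\gamma_8(K_p)\le10^{1/3}/3<0.719$.

## 4. The Euclidean configuration

We describe Schütte's arrangement exactly. With $D=2-\tau^2$,
$$\Phi=3\tau^2-4+2\tau^3v-(D^2+8D)v^2-(16+8D)v^4-16v^6 .$$
For $1\le\tau\le1.12$ and $v\ge0$, this gives $\Phi_\tau\ge6$ and $\Phi_{vv}\le-13$. At $(1.116066,\,0.174112)$ one finds $|\Phi|<10^{-5}$ and $|\Phi_v|<10^{-4}$. For this value of $v$, we have $|\Phi_{\tau v}|<16$ throughout the range of $\tau$. It follows that $\tau_*$ and the corresponding maximizer $v_*$ exist, are unique, and satisfy
$$|\tau_*-1.116066|<2\cdot10^{-6},\qquad |v_*-0.174112|<1.1\cdot10^{-5}. \tag{3}$$

In the rest of this section write $\tau=\tau_*=\tan r$ and $v=v_*$. Define acute angles $\alpha,\beta$ and a number $\zeta$ by
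$$\cot\beta=v,\qquad \tan\alpha=\frac{2+4v^2-\tau^2}{\tau},\qquad \zeta=\frac{\sin\beta-\sin\alpha}{\sin(\alpha+\beta)} .$$
The equation $\Phi=0$ says that $\sec\alpha=\tau\sin\beta+\cos\beta$. Equivalently, $\cos\alpha\cos(\beta-r)=\cos r$. Define a type I configuration by
$$A=\cos r\,(\sin\alpha,0,\cos\alpha),\quad B=\cos r\,(0,\sin\beta,\cos\beta),\quad C=\cos r\,(\sin\beta,0,-\cos\beta),$$
$$P=(0,\sin(\beta-r),\cos(\beta-r)),\qquad 
Q=\cos r\left(\frac{1+\zeta\cos\beta}{\sin\beta},\frac{1-\zeta\cos\beta}{\sin\beta},\zeta\right).$$
The five products $P\cdot A$, $P\cdot B$, $Q\cdot A$, $Q\cdot B$, $Q\cdot C$ all equal $\cos^2r$. Moreover
$$1+\zeta^2=\frac{2(1-\cos\alpha\cos\beta)}{1-\cos(\alpha+\beta)}=\frac{2\tau}{\tau+\tan\alpha}=\frac{\tau^2}{1+2v^2},$$
so $\|Q\|_2^2=\cos^2r\,[1+(1+\zeta^2)(1+2v^2)]=1$. Thus $P$ and $Q$ are Euclidean unit vectors, and each of
$$P-A,\quad P-B,\quad Q-A,\quad Q-B,\quad Q-C \tag{4}$$
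has Euclidean length exactly $\sin r=\lambda_*$.

Call this configuration $\mathrm I_0$. The Euclidean isometry
$$(x,y,z)\mapsto\left(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2},z\right)$$
turns it into a type II configuration $\mathrm{II}_0$ with the same properties.

## 5. The range $9/5\le p\le3$

The following table lists $\mathrm I_0$ and $\mathrm{II}_0$ to within $10^{-4}$, computed from (3). It also defines two further configurations, $\mathrm I_1$ and $\mathrm{II}_1$, whose entries are exact.

| | $a$ | $h$ | $b$ | $k$ | $\xi$ | $\eta$ | $q_1$ | $q_2$ | $q_3$ |
|---|---|---|---|---|---|---|---|---|---|
| $\mathrm I_0$ | .4119 | .5250 | .6574 | .1145 | .5297 | .8482 | .7259 | .6288 | .2787 |
| $\mathrm I_1$ | .38 | .53 | .62 | .11 | .50 | .83 | .70 | .58 | .29 |
| $\mathrm{II}_0$ | .2913 | .5250 | .4649 | .1145 | .3745 | .8482 | .9579 | .0686 | .2787 |
| $\mathrm{II}_1$ | .25 | .68 | .50 | .20 | .47 | .94 | .98 | .12 | .41 |

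Put $\bar p=9/5$ in type I and $\bar p=3$ in type II. For $s\in[0,1]$, define $p$ by
$$\frac1p=\frac{1-s}2+\frac s{\bar p}.$$
Interpolate every point of the configuration linearly, $X_s=(1-s)X_0+sX_1$, where $X_0$ has its exact value from Section 4. The two types together reach every $p\in[9/5,3]$.

### Step 1: the five distances

Hölder's inequality and the AM–GM inequality give $\|X\|_p\le(1-s)\|X\|_2+s\|X\|_{\bar p}$ for every vector $X$. By the triangle inequality,
$$\|X_s\|_p\le(1-s)^2\|X_0\|_2+s(1-s)\big(\|X_0\|_{\bar p}+\|X_1\|_2\big)+s^2\|X_1\|_{\bar p}. \tag{5}$$
For the vectors in (4), $\|X_0\|_2=\lambda_*$ exactly. The other norms are given below. The values of $\|X_0\|_{\bar p}$ are accurate to $5\cdot10^{-4}$, and the last two columns to $10^{-4}$.

| Type | $X$ | $X_1$, up to signs | $\lVert X_0\rVert_{\bar p}$ | $\lVert X_1\rVert_2$ | $\lVert X_1\rVert_{\bar p}$ |
|---|---|---|---|---|---|
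| I | $P-A$ | (.38, .50, .30) | .7886 | .6960 | .7367 |
| I | $P-B$ | (0, .12, .72) | .7511 | .7299 | .7358 |
| I | $Q-A$ | (.32, .58, .24) | .7794 | .7046 | .7391 |
| I | $Q-B$ | (.70, .04, .18) | .7544 | .7239 | .7353 |
| I | $Q-C$ | (.08, .58, .40) | .7724 | .7091 | .7374 |
| II | $P-A$ | (.22, .72, .26) | .6907 | .7965 | .7377 |
| II | $P-B$ | (.03, .03, .74) | .7346 | .7412 | .7400 |
| II | $Q-A$ | (.73, .13, .27) | .6856 | .7891 | .7434 |
| II | $Q-B$ | (.48, .62, .21) | .6512 | .8117 | .7102 |
| II | $Q-C$ | (.48, .38, .61) | .6239 | .8642 | .7321 |

In every row,
$$\|X_0\|_{\bar p}+\|X_1\|_2<1.489<2\lambda_*,\qquad \|X_1\|_{\bar p}<0.744<\lambda_* .$$
By (5), all five distances are strictly less than $\lambda_*$ for $0<s\le1$.

### Step 2: the balls contain the origin

We have $\|A_0\|_2=\|B_0\|_2=\cos r<0.668$.

In type I, $A_1$ and $B_1$ also have Euclidean length below $0.668$. For a vector with at most two nonzero coordinates, and $9/5\le p\le2$,
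$$\|X\|_p\le2^{1/18}\|X\|_2\le1.04\,\|X\|_2 . \tag{6}$$
Hence $\|A_s\|_p$ and $\|B_s\|_p$ are below $0.7$.

In type II, $\|B_1\|_2<0.735$, so $\|B_s\|_p\le\|B_s\|_2<0.735$. Also $\|A_0\|_3<0.668$, $\|A_1\|_2<0.767$ and $\|A_1\|_3<0.702$. So (5) gives $\|A_s\|_p<0.72$.

Let $\lambda$ be the largest of the seven norms in Steps 1 and 2. Then (2) holds for the interpolated configuration. Moreover $\lambda\le\lambda_*$, with strict inequality for $s>0$.

### Step 3: $P_s$ and $Q_s$ have norm at least one

Let $V$ be $P$ or $Q$, and put $t_i=V_{0,i}^2$, so that $\sum t_i=1$. Summing over the indices with $t_i>0$, Jensen's inequality gives
$$\ln\|V_s\|_p\ \ge\ E_V(s):=\sum_i t_i\left(\ln|V_{s,i}|-\frac{\ln t_i}{p}\right).$$
Corresponding coordinates of $V_0$ and $V_1$ have the same sign, and $1/p$ is affine in $s$. Hence $E_V$ is concave. Also $E_V(0)=0$ exactly. To within $5\cdot10^{-4}$, the values at $s=1$ are:

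| Type | $E_P(1)$ | $E_Q(1)$ |
|---|---|---|
| I | .0012 | .0022 |
| II | .0063 | .0031 |

All four are positive. So $\|P_s\|_p\ge1$ and $\|Q_s\|_p\ge1$ for all $s\in[0,1]$.

Replace these points by $\widehat P=P_s/\|P_s\|_p$ and $\widehat Q=Q_s/\|Q_s\|_p$, which lie in $S$. The balls are convex and contain $0$, so (2) still holds.

### Step 4: the side conditions

Unhatted letters denote the interpolated parameters.

*Type I.* We have $\|Q_s\|_p\le3^{1/18}\|Q_s\|_2<1.063$ and $k\le0.115$. Therefore
$$\widehat q_3-k\ge\frac{0.2786}{1.063}-0.115>0.147 .$$
By (6), $\widehat\mu-b\le1.04\,\|(q_2,q_3)\|_2-b$. The right side is convex in $s$, and is below $0.06$ at both endpoints. Hence
$$\|((\widehat\mu-b)_+,k)\|_p\le1.04\,\|(0.06,\,0.115)\|_2<0.135 .$$
So (I) holds.

*Type II.* We have $0\le\widehat q_2\le0.12\le a/2$. The condition $(1-c)^{p-1}\le\kappa$ is equivalent to
$$(p-1)(2-2c)^{p-1}\le2 .$$
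It holds for $c=h$, since $h\ge1/2$ and $p\le3$. For $c=b$, we have $2-2b\le1+0.08(1-s)$ and $p-1=\frac{3+s}{3-s}\le1+s$. Therefore
$$(p-1)(2-2b)^{p-1}\le\big(2-(1-s)\big)\big(1+0.17(1-s)\big)\le2 .$$
So (II) holds.

### Proof of Theorem A

Proposition 2 now gives $\gamma_8(K_p)\le\lambda_*$ on $[9/5,3]$, with strict inequality for $p\ne2$. Section 3 gives strict inequality for all other $p$.

For the lower bound at $p=2$, a Euclidean ball of radius $\lambda<1$ meets the unit sphere in a cap of angular radius at most $\arcsin\lambda$. Wimmer's theorem [7] says that eight equal caps covering the sphere have radius at least Schütte's radius $r$. Hence $\gamma_8(K_2)\ge\sin r=\lambda_*$. ∎

## 6. Proof of Theorem B

Sections of the cube of small codimension have been studied in connection with equilateral sets; see [3]. We use the fact that one hyperplane section passes close to most of the vertices.

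Let $N=d+1$, and consider the $d$-dimensional body
$$H_d=\Big\{x\in[-1,1]^N:\ \sum_i x_i=0\Big\}.$$

**Lemma 4.** *For $0<\delta<1/2$, the body $H_d$ contains more than $\big(1-\frac1{N\delta^2}\big)2^{d+1}$ points whose pairwise $\ell_\infty$ distances are at least $2(1-2\delta)$.*

*Proof.* For $\sigma\in\{-1,1\}^N$, let $\bar\sigma$ be the mean of its coordinates. For uniformly random $\sigma$ we have $\mathbb E\bar\sigma^2=1/N$, so $\mathbb P(|\bar\sigma|>\delta)<1/(N\delta^2)$.

For each $\sigma$ with $|\bar\sigma|\le\delta$, the point
$$x_\sigma=\frac{\sigma-\bar\sigma\,(1,\dots,1)}{1+\delta}$$
lies in $H_d$. If two such sign vectors differ in coordinate $i$, then the corresponding points differ in that coordinate by at least $(2-2\delta)/(1+\delta)\ge2(1-2\delta)$. ∎

If $K$ lies in a cube $[-1,1]^M$, then every translate of $\lambda K$ has $\ell_\infty$ diameter at most $2\lambda$. So if such a $K$ contains more than $m$ points at pairwise distances at least $2\rho$, then $\gamma_m(K)\ge\rho$. In parts (1) and (2) we may assume that the claimed bound is positive, which ensures $\delta<1/2$ below.

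**Part (1).** Take $d=n$ and $\delta=\sqrt{2/(n+1)}$. Lemma 4 gives more than $2^n$ points. Hence $\gamma_{2^n}(H_n)\ge1-\sqrt{8/(n+1)}$.

**Part (2).** Take $d=\lfloor n/j\rfloor$ and $\delta=2/\sqrt{d+1}\le2\sqrt{j/n}$. Lemma 4 gives a set $F\subset H_d$ with $|F|>\frac32\,2^d$. The $n$-dimensional body $(H_d)^j\times[-1,1]^{n-jd}$ contains $F^j\times\{-1,1\}^{n-jd}$. This set has more than $(3/2)^j2^n$ points, at pairwise distances at least $2(1-4\sqrt{j/n})$.

**Part (3).** If $\limsup m_n^{1/n}\le2$, then part (2) applies with $j=o(n)$, so $\Gamma(n,m_n)\to1$.

For the converse, Gorodzha [4, Proposition 3] proved the following. For $0<\delta<1/2$, every $n$-dimensional convex body $K$ is covered by at most
$$1+\left\lceil n\left(\frac{2-2\delta}{1-2\delta}\right)^{n}\log\left(\frac4\delta+2\right)\right\rceil$$
translates of $(1-\delta)K$. If $\limsup m_n^{1/n}>2$, then for some fixed $\delta>0$ this number is at most $m_n$ for infinitely many $n$. For those $n$ we have $\Gamma(n,m_n)\le1-\delta$. ∎

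**Remark (cones).** Let $n\ge3$. Take a cone over the $(n-1)$-dimensional body from part (2) with $j=2$. A covering of the cone by $\lambda$-homothets induces a covering of its base by homothets of ratio at most $\lambda$. Since $2^n\le(3/2)^2\,2^{n-1}$, this cone has $\gamma_{2^n}\ge1-4\sqrt{2/(n-1)}$. So, unlike $\ell_p$ balls [2], cones admit no bound below $1$ that is independent of the dimension.
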